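\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newcommand{\pp}{\mathbb{P}}
\newcommand{\cc}{\mathbb{C}}
\newcommand{\oo}{\mathcal{O}}
\newcommand{\ee}{\mathcal{E}}
\newcommand{\ev}{\operatorname{ev}}
\newcommand{\pic}{\operatorname{Pic}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\title{The Irreducibility of the Space of Curves\\ Through General Points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider curves of degree $d$ and genus $g$ in $\pp^r$ with general moduli. We show that if such curves can be passed through $n + 1$ general points, then those passing through $n$ general points form an irreducible family. This holds for every $(d, g, r)$ with $r \geq 3$, with no exceptions; it becomes false if $n + 1$ is replaced by $n$.

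We deduce that the monodromy group of the problem of counting such curves meeting general linear spaces is the full symmetric group, provided at least $r - 1$ of the linear spaces are not points, and $(d, g, r)$ is not one of the five exceptions to the interpolation theorem.
\end{abstract}

\section{Introduction}

Given $n$ general points of $\pp^r$, there are two basic questions about the family of curves of degree $d$ and genus $g$ which contain them: whether it is nonempty, and whether it is irreducible. For curves of general moduli, the first question is the interpolation problem. It was solved for nonspecial curves by Atanasov, Larson, and Yang \cite{aly}, and in general by Larson and Vogt \cite{lv}. The second question is not a local one, and much less has been established. Larson \cite{quadrics} proved irreducibility for $n \leq r + 2$, where all general configurations are projectively equivalent. We know of no published result for larger $n$ that applies to arbitrary $(d, g, r)$. The gluing theorems of \cite{rbn}, for example, are stated for curves which are general in \emph{some component} of this family.

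In this paper we prove irreducibility for all $(d, g, r)$, and for every $n$ except the largest one for which the family is nonempty.

\begin{defi}
Suppose that $r \geq 3$ and
\[\rho(d, g, r) := (r + 1)d - rg - r(r + 1) \geq 0.\]
Exactly one component of $\overline{M}_g(\pp^r, d)$ dominates $\overline{M}_g$ and has as its general member a nondegenerate embedding of a smooth curve. Its members are called \emph{Brill--Noether curves} (\emph{BN-curves}). Its dimension is
\[h = h(d, g, r) := (r + 1)d - (r - 3)(g - 1).\]
\end{defi}

We call $(d, g, r)$ \emph{exceptional} if it is one of
\[(5, 2, 3), \quad (6, 4, 3), \quad (6, 2, 4), \quad (7, 2, 5), \quad (10, 6, 5).\]
In all other cases, by \cite{lv}, there are BN-curves through $n$ general points exactly when $(r - 1)n \leq h$. They then form a family of dimension $h - (r - 1)n$. Our main result is the following.

\begin{thm} \label{main}
Suppose that some BN-curve of degree $d$ and genus $g$ in $\pp^r$ passes through $n + 1$ general points. Then the BN-curves of degree $d$ and genus $g$ through $n$ general points form an irreducible family.
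\end{thm}

The extra point cannot be dropped, even if the family has positive dimension. Indeed, a space curve of degree $5$ and genus $2$ through $9$ general points lies on the unique quadric through them. It has bidegree $(2, 3)$ or $(3, 2)$, and each choice gives a two-dimensional family. We can, however, drop it when $\rho$ is not too small:

\begin{thm} \label{main-last}
Suppose that $\rho(d, g, r) \geq r + 1$, and that $(d - 1, g, r)$ is not exceptional. Then the BN-curves through $n$ general points form an irreducible family whenever $(r - 1)n < h$.
\end{thm}

For space curves, Theorem~\ref{main} already gives a complete answer.

\begin{cor} \label{main-3}
Let $r = 3$ and $n < 2d$. Then the family of BN-curves through $n$ general points is empty or irreducible, unless $(d, g, n) = (5, 2, 9)$.
\end{cor}

Part of the argument does not need general moduli:

\begin{thm} \label{main-any}
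Fix any component of the Hilbert scheme of $\pp^r$ whose general member $C$ is a smooth irreducible curve of genus $g \geq 1$. Suppose that $m > g$, and that $H^1(N_C(-D)) = 0$ for a general effective divisor $D$ of degree $m + 1$. Then for every $n \leq m$, the curves of this component through $n$ general points form an irreducible family.
\end{thm}

Finally, we give an application to Galois groups of enumerative problems, in the sense of Harris \cite{harris}.

\begin{thm} \label{main-mon}
Suppose that $(d, g, r)$ is not exceptional. Let $\Lambda_1, \ldots, \Lambda_m \subset \pp^r$ be general linear spaces of dimensions $\lambda_i \leq r - 2$, at least $r - 1$ of which are not points, and set
\[e = h - \sum_i (r - 1 - \lambda_i).\]
\begin{itemize}
\item If $e > 0$, the BN-curves meeting every $\Lambda_i$ form an irreducible family.
\item If $e = 0$, the monodromy group of the finite set of BN-curves meeting every $\Lambda_i$ is the full symmetric group.
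\end{itemize}
\end{thm}

When $r = 3$ and $e = 0$, the number of lines among the $\Lambda_i$ is even. The theorem thus applies as soon as one of the conditions is a line.

Two questions remain open. We do not decide irreducibility for the largest value of $n$ outside the range of Theorem~\ref{main-last} and Corollary~\ref{main-3}. Nor do we determine the monodromy group when fewer than $r - 1$ of the $\Lambda_i$ have positive dimension.

\medskip

The components of our family are the points in a fiber of a finite cover $Z \to (\pp^r)^n$, obtained by Stein factorization of the evaluation map. This cover is \'etale at the image of a marked curve $(f, p_1, \ldots, p_n)$ whenever
\[H^1(N_f(-p_1 - \cdots - p_n)) = 0.\]
The difficulty is that $Z$ could still ramify along divisors which come from the boundary of the space of BN-curves, and this boundary is not understood. We avoid it by working only near complete families of marked curves on which the normal bundle can be controlled.

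We set up the cover in Section~\ref{sec:stein}, and collect the results we need on interpolation in Section~\ref{sec:inter}. In Section~\ref{sec:small}, we fix a smooth curve $C$ and let all the marked points move. A nontrivial cover carries a twisted canonical form, which produces an effective divisor on $C^n$ whose class cannot be effective. This proves Theorem~\ref{main-any}. In Sections~\ref{sec:line} and~\ref{sec:large}, we instead degenerate to a reducible curve, and move a rational component that carries a single marked point. This completes the proofs of Theorems~\ref{main} and~\ref{main-last}. Theorem~\ref{main-mon} is deduced in Section~\ref{sec:mon}.

\subsection*{Conventions}

\begin{itemize}
\item We work over $\cc$, and curves are connected and nodal unless otherwise specified.
\item \emph{Bertini's theorem} refers to the following statement \cite[Theorem~1.1]{fl}: if $X$ is irreducible and the image of $X \to \pp^r$ has dimension greater than $c$, then the preimage of a general linear space of codimension $c$ is irreducible.
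\item \emph{Uniform position} refers to the fact that the monodromy group of a general zero-dimensional linear section of an integral projective variety is the full symmetric group \cite[Chapter~III]{acgh}.
\end{itemize}

\section{The Stein Factorization \label{sec:stein}}

For an unramified map $f \colon C \to \pp^r$, write $N_f$ for its normal bundle. Let $M$ be the space of BN-curves which are unramified, are birational onto their image, and satisfy $H^1(N_f) = 0$. This is a smooth dense open subset of the space of BN-curves, and it carries a universal curve. (In Section~\ref{sec:small}, we let $M$ be the analogous open subset of the component in Theorem~\ref{main-any}.) Write $M_n$ for the smooth irreducible variety of tuples $(f, p_1, \ldots, p_n)$, where $f \in M$ and the $p_i$ are smooth points of its source, not necessarily distinct. Let
\[\ev_n \colon M_n \to (\pp^r)^n\]
be the evaluation map. When the $p_i$ are distinct, $\ev_n$ is smooth at $(f, p_1, \ldots, p_n)$ if and only if $H^1(N_f(-p_1 - \cdots - p_n)) = 0$.

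\begin{defi}
Suppose that $\ev_n$ is dominant. We write $\pi \colon Z_n \to (\pp^r)^n$ for the normalization of $(\pp^r)^n$ in the algebraic closure of its function field in $\cc(M_n)$. We say $Z_n$ is \emph{trivial} if $\pi$ is an isomorphism.
\end{defi}

Since $M_n$ is normal, $\ev_n$ factors through a morphism $M_n \to Z_n$. The general fiber of $\ev_n$ is irreducible if and only if $Z_n$ is trivial.

If $k < n$ and $Z_k$ is trivial, then the function field of $(\pp^r)^k$ is algebraically closed in $\cc(M_k)$, hence in $\cc(M_n)$, hence in $\cc(Z_n)$. In this case the projection of $Z_n$ to any $k$ of the factors has irreducible general fiber.

\begin{lm}[Larson \cite{quadrics}] \label{few}
If $n \leq r + 2$, then $Z_n$ is trivial.
\end{lm}
\begin{proof}
The group $\operatorname{PGL}_{r + 1}$ has a dense orbit on $(\pp^r)^n$. Since $M_n$ is irreducible, the stabilizer of a point of this orbit acts transitively on the components of the fiber over that point. But the stabilizer is connected.
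\end{proof}

\begin{lm} \label{etale}
If $\ev_n$ is smooth at $u \in M_n$, then $\pi$ is \'etale at the image of $u$.
\end{lm}
\begin{proof}
Choose an analytic neighborhood of $u$ on which $\ev_n$ is a projection $V \times B \to V$, with $B$ a ball. As $\pi$ is finite, the map $V \times B \to Z_n$ is constant along $B$. It therefore defines a section of $\pi$ over $V$. The image of this section is a closed analytic subset of $\pi^{-1}(V)$ of full dimension. It is thus open, because $Z_n$ is normal.
\end{proof}

Showing that a Stein factorization is trivial by finding a section in the smooth locus is a familiar device for rational curves; see for instance \cite{djhs}. The version below needs a section only over a single copy of $\pp^r$, which may be in special position.

\begin{lm} \label{criterion}
Suppose that $Z_{n - 1}$ is trivial. Let $w \in (\pp^r)^{n - 1}$ be any point. Let $U$ be an irreducible variety, with a morphism to the smooth locus of $\ev_n$, whose image lies over $\{w\} \times \pp^r$. Assume that the induced map $U \to \pp^r$ has irreducible general fiber, and that its image contains the complement of a closed subset of codimension at least $2$. Then $Z_n$ is trivial.
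\end{lm}
\begin{proof}
The closure of the image of $U$ in $Z_n$ is finite and birational over $\{w\} \times \pp^r$. It is therefore the image of a section $\sigma$. A general line $L \subset \pp^r$ lies in the image of $U$, so $\pi$ is \'etale along $\sigma(L)$ by Lemma~\ref{etale}.

Since $\sigma(L)$ is compact and $\pi$ is injective on it, $\pi$ maps an analytic neighborhood of $\sigma(L)$ isomorphically onto a neighborhood of $\{w\} \times L$. Hence $\pi$ has a section over $\{w'\} \times L'$ for all $(w', L')$ close to $(w, L)$.

Take $(w', L')$ general. The preimage of $\{w'\} \times \pp^r$ is irreducible because $Z_{n - 1}$ is trivial. By Bertini's theorem, so is the preimage of $\{w'\} \times L'$. This preimage must then equal the section, so $\pi$ has degree $1$.
\end{proof}

\section{Interpolation and Reducible Curves \label{sec:inter}}

\begin{defi}
A vector bundle $E$ on a smooth curve \emph{satisfies interpolation} if $H^1(E) = 0$, and for each $n$, one of $H^0(E(-D))$ and $H^1(E(-D))$ vanishes for $D$ general and effective of degree $n$.
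\end{defi}

\begin{prop}[Larson--Vogt \cite{lv}] \label{inter}
If $(d, g, r)$ is not exceptional, then the normal bundle of a general BN-curve satisfies interpolation.
\end{prop}

Let $X \subset \pp^r$ be a general BN-curve. We will use two kinds of maps $f \colon X \cup_\Gamma R \to \pp^r$, with $R$ rational.

\begin{enumerate}
\item[(A)] The set $\Gamma$ is one point, and $R$ is a line through it which is not tangent to $X$ there.
\item[(B)] The set $\Gamma$ consists of $r + 1$ points of $X \cap H$, where $H$ is a hyperplane transverse to $X$, and $R \subset H$ is a rational normal curve of degree $r - 1$ through $\Gamma$.
\end{enumerate}

By Theorems~1.6 and~1.9 of \cite{rbn}, the map $f$ is a BN-curve in case (A), and also in case (B) if $X$ has $\rho \geq 1$. By \cite[Corollary~3.2]{hh}, the bundle $N_f|_X$ is obtained from $N_X$ by allowing a simple pole at each point of $\Gamma$ in the direction of $R$. The same holds with the roles of $X$ and $R$ exchanged. In case (A) this gives
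\[N_f|_R \simeq \oo_{\pp^1}(2) \oplus \oo_{\pp^1}(1)^{r - 2}.\]
In case (B) it gives an exact sequence (cf.\ \cite{quadrics, lv})
\[0 \to N_{R/H} \simeq \oo_{\pp^1}(r + 1)^{r - 2} \to N_f|_R \to N_H|_R(\Gamma) \simeq \oo_{\pp^1}(2r) \to 0.\]

\begin{lm} \label{restrict}
In either case, let $D$ be a divisor on $X \smallsetminus \Gamma$ with $H^1(N_f|_X(-D)) = 0$. Then $H^1(N_f(-D - x)) = 0$ for \emph{every} $x \in R \smallsetminus \Gamma$.
\end{lm}
\begin{proof}
The descriptions above show that $H^1(N_f|_R(-\Gamma - x)) = 0$. Now use the sequence
\[0 \to N_f|_R(-\Gamma - x) \to N_f(-D - x) \to N_f|_X(-D) \to 0. \qedhere\]
\end{proof}

We also need one case of the stronger statement which Larson and Vogt prove by induction.

\begin{prop}[Larson--Vogt \cite{lv}] \label{modified}
Suppose $X$ has genus at least $3$ and $\rho \geq 1$. Then for $f$ general of type \emph{(B)}, the bundle $N_f|_X$ satisfies interpolation.
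\end{prop}
\begin{proof}
In the notation of \cite{lv}, the statement $I(d, g, r, 0, m)$ asserts interpolation for the normal bundle of a general BN-curve, modified as above along $m$ general rational curves of type (B). The following are proved there (see Sections~4 and~8):
\begin{itemize}
\item If $d \geq g + r$ and $1 \leq m \leq \rho(d, g, r)$, then $I(d, g, r, 0, m)$ holds, apart from a finite list of cases, all of which have $g \leq 2$ and $m = 1$.
\item If $g \geq r$ and $\rho(d, g, r) \geq 1$, then $I(d - r + 1, g - r, r, 0, m + 1)$ implies $I(d, g, r, 0, m)$.
\end{itemize}
We want the case $m = 1$. If $X$ is nonspecial, the first statement applies. A special BN-curve has genus greater than $r$, so otherwise we may apply the second statement until we reach a nonspecial curve. Each step increases both $m$ and $\rho$ by one. We thus end with $2 \leq m \leq \rho$, where the first statement applies.
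\end{proof}

\section{Curves of Small Genus \label{sec:small}}

In this section we prove Theorem~\ref{main-any}. The first step adapts to products Lazarsfeld's argument \cite{laz} for the positivity of the bundle attached to a branched cover of $\pp^r$.

\begin{prop} \label{adjoint}
Suppose that $Z_n$ is not trivial, but that $Z_k$ is trivial for all $k < n$. Let $\tilde{Z} \to Z_n$ be a resolution of singularities, and write $\tilde{\pi} \colon \tilde{Z} \to P = (\pp^r)^n$ for the induced map. Then
\[H^0(\omega_{\tilde{Z}} \otimes \tilde{\pi}^* \oo_P(r, \ldots, r)) \neq 0.\]
\end{prop}
\begin{proof}
We use Koll\'ar's theorem \cite[Theorem~2.1]{kollar}. It says that for a surjection $\psi$ from $\tilde{Z}$ to a projective variety, the sheaves $R^j \psi_* \omega_{\tilde{Z}}$ are torsion-free, vanish when $j$ exceeds the dimension of the general fiber, and have no higher cohomology after twisting by an ample line bundle.

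In particular, $\omega_{\tilde{Z}}$ has no higher direct images on $P$. The trace gives a splitting
\[\tilde{\pi}_* \omega_{\tilde{Z}} = \omega_P \oplus \ee,\]
where $\ee$ has rank $\deg \pi - 1 > 0$. We claim that for $a \in \{0, \ldots, r\}^n$,
\begin{equation} \label{vanish}
H^j(\ee(a)) = 0 \quad \text{if } j = \sum_i (r - a_i) \geq 1.
\end{equation}

Let $s$ be the number of indices with $a_i = 0$. Let $q \colon P \to P'$ be the projection onto the other $n - s$ factors, so that $\oo_P(a) = q^* A$ with $A$ ample. We have
\[R^i (q \tilde{\pi})_* \omega_{\tilde{Z}} = R^i q_* \omega_P \oplus R^i q_* \ee\]
for all $i$. Koll\'ar's theorem and the Leray spectral sequence thus give
\[H^j(\ee(a)) = H^0(R^j q_* \ee \otimes A).\]
Note that $j \geq rs$. If $j > rs$, then $R^j q_* \ee = 0$. If $j = rs$, then $s \geq 1$, so the general fiber of $q \tilde{\pi}$ is connected by our assumption on $Z_{n - s}$. Both $R^j (q \tilde{\pi})_* \omega_{\tilde{Z}}$ and $R^j q_* \omega_P$ then have rank one. Hence $R^j q_* \ee$ is torsion-free of rank zero, and so again vanishes. This proves \eqref{vanish}.

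Now let $z \in P$ be a point near which $\ee$ is locally free. It is cut out by $r$ linear forms on each factor. The $j$th term of the resulting Koszul resolution is a sum of line bundles $\oo_P(-b)$, with $0 \leq b_i \leq r$ and $\sum b_i = j$. This resolution is locally split away from $z$, so it stays exact after tensoring with $\ee(r, \ldots, r)$. By \eqref{vanish}, the global sections of $\ee(r, \ldots, r)$ therefore surject onto its fiber at $z$, which is nonzero.
\end{proof}

For a smooth curve $C$, write $\Delta_{ij} \subset C^n$ for the diagonals, and $x_i$ for the numerical class of a fiber of the $i$th projection. The next lemma is a form of the extremality of the diagonal (cf.\ \cite{kouvidakis}).

\begin{lm} \label{diagonal}
If $C$ has genus $g \geq 1$ and $n \geq 1$, then no effective divisor on $C^n$ has numerical class
\[\sum b_{ij} \Delta_{ij} - \sum a_i x_i \quad \text{with all } a_i > 0.\]
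\end{lm}
\begin{proof}
We argue by induction on $n$, the case $n = 1$ being clear. After changing the $b_{ij}$, we may assume that the divisor contains no diagonal. It has nonnegative degree on a general curve $C \times \{(p_2, \ldots, p_n)\}$, so $\sum_j b_{1j} \geq a_1 > 0$. After relabeling, $b_{12} > 0$.

Restrict the divisor to $\Delta_{12} \simeq C^{n - 1}$. The normal bundle of $\Delta_{12}$ is a pullback of $T_C$. So we obtain an effective divisor whose class has the same form, with $a_1$ and $a_2$ replaced by
\[a_1 + a_2 + (2g - 2) b_{12} > 0.\]
This contradicts the inductive hypothesis.
\end{proof}

\begin{lm} \label{jump}
Under the hypotheses of Theorem~\ref{main-any}, for $n \leq m$ the locus
\[J_n = \{(p_1, \ldots, p_n) : H^1(N_C(-p_1 - \cdots - p_n)) \neq 0\}\]
has codimension at least $2$ in $C^n$.
\end{lm}
\begin{proof}
Since $J_n \times C^{m - n} \subseteq J_m$, we may take $n = m$. Then $J_m$ is the preimage of
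\[T = \{L \in \pic^m C : H^1(N_C \otimes L^\vee) \neq 0\}.\]
Twisting down cannot decrease $h^1$, so by assumption $T + C \neq \pic^{m + 1} C$. As $C$ generates its Jacobian, $T$ has codimension at least $2$.

Away from the special divisors, all fibers of $C^m \to \pic^m C$ have dimension $m - g$. The special divisors are contained in canonical divisors, so they form a locus of dimension at most $g - 1 \leq m - 2$. The lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main-any}]
Suppose that $n \leq m$ is minimal with $Z_n$ not trivial. Choose $\tilde{Z} \to Z_n$ to be an isomorphism over the smooth locus, and take a nonzero section as in Proposition~\ref{adjoint}.

Since $\omega_P(r, \ldots, r) = \oo_P(-1, \ldots, -1)$, we may view this section as a rational section of $\pi^* \oo_P(-1, \ldots, -1)$, which is regular wherever $\pi$ is \'etale. By Lemma~\ref{etale}, its pullback $\varphi$ to $M_n$ is regular wherever $\ev_n$ is smooth.

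For $C$ general, $\varphi$ restricts to a nonzero rational section of $\oo_C(-1)^{\boxtimes n}$ on $C^n \subset M_n$. By Lemma~\ref{jump}, it has poles only along the diagonals. Its divisor of zeros therefore has class $\sum b_{ij} \Delta_{ij} - d \sum x_i$, where $d = \deg C$. This contradicts Lemma~\ref{diagonal}.
\end{proof}

\section{Attaching a Line \label{sec:line}}

\begin{prop} \label{add-line}
Suppose that $\rho(d, g, r) \geq r + 1$, that $(d - 1, g, r)$ is not exceptional, and that $(r - 1)n < h$. If $Z_{n - 1}$ is trivial, then so is $Z_n$.
\end{prop}
\begin{proof}
Let $X$ be a general BN-curve of degree $d - 1$ and genus $g$, and let $D = p_1 + \cdots + p_{n - 1}$ be general on $X$. Then
\[\chi(N_X(-D)) = h - (r + 1) - (r - 1)(n - 1) \geq -1,\]
so $h^1(N_X(-D)) \leq 1$ by Proposition~\ref{inter}.

Consider pairs $(q, x)$, where $q \in X \smallsetminus D$ and $x \in \pp^r$ is not on the tangent line at $q$. Attaching the line $\overline{qx}$ to $X$ at $q$ gives a map $f$ of type (A), which we mark at $p_1, \ldots, p_{n - 1}, x$. Let $U \subset X \times \pp^r$ be the open set where $H^1(N_f|_X(-D)) = 0$. By Lemma~\ref{restrict}, $U$ maps to the smooth locus of $\ev_n$.

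The fibers of $U \to \pp^r$ are open subsets of $X$. By Lemma~\ref{criterion}, it therefore suffices to show that they are nonempty outside codimension $2$. No point of $\pp^r$ lies on every tangent line of $X$, so we are done if $h^1(N_X(-D)) = 0$.

Otherwise, $H^0(N_X^\vee \otimes K_X(D))$ is spanned by a single section. Its value at a general $q \in X$ defines a hyperplane $\Pi_q$ containing the tangent line at $q$. By Serre duality and the description of $N_f|_X$, we have $(q, x) \in U$ if and only if $x \notin \Pi_q$. Since $q \in \Pi_q$ and $X$ is nondegenerate, the hyperplanes $\Pi_q$ are not all equal. Their intersection thus has codimension at least $2$.
\end{proof}

\section{Attaching a Rational Curve in a Hyperplane \label{sec:large}}

When $\rho \leq r$, no degeneration of type (A) is available, and we use type (B) instead. The main point is then to show that no hypersurface is missed by the moving marked point. This will follow from the next lemma.

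\begin{lm} \label{multiplicity}
Let $X \subset \pp^r$ be a general BN-curve of genus at least $3$ with $\rho \geq 1$. If a hypersurface of degree $b$ has multiplicity $\mu$ at a general point of $X$, then
\[(r + 1)\mu < (r - 1)b.\]
\end{lm}
\begin{proof}
Call an integral nondegenerate curve $Y \subset \pp^k$, possibly singular, \emph{bad} if some hypersurface of degree $b$ has multiplicity $\mu \geq \frac{k - 1}{k + 1} \cdot b$ at its general point. We must show that $X$ is not bad.

\medskip

\noindent
\emph{Step 1: If $Y$ is bad and $k \geq 4$, then so is its projection from a general tangent line.}

Let $F$ be the equation of the hypersurface, and let $v(t)$ be a local lift to $\cc^{k + 1}$ of a parametrization of $Y$ near a general point. Write $\partial_v$ for the derivative in the direction $v$. Then
\[G = \partial_{v(0)}^{b - \mu} F\]
is a nonzero form of degree $\mu$, while $\partial_{v(t)}^{b - \mu + 1} F = 0$ for all $t$. This identity and its derivative at $t = 0$ give $\partial_{v(0)} G = \partial_{v'(0)} G = 0$. So $G$ is pulled back from $\pp^{k - 2}$ under projection from the tangent line. Since $G$ is a derivative of $F$ of order $b - \mu$, its multiplicity along $Y$ is at least
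\[2\mu - b \geq \frac{k - 3}{k - 1} \cdot \mu.\]

\noindent
\emph{Step 2: A bad curve in $\pp^2$ has degree at most $3$, and a bad curve in $\pp^3$ lies on a quadric.}

The first statement is clear. For the second, we may assume $\deg Y \geq 5$, since curves of smaller degree lie on quadrics. In a general plane, take the smooth conic $Q$ through five points of $Y$. Write the plane section of our surface as $aQ + B'$, where $B'$ does not contain $Q$. At each of the five points, $B'$ has multiplicity at least $\mu - a \geq \frac{1}{2} \deg B'$. Intersecting with $Q$ gives
\[2 \deg B' \geq \tfrac{5}{2} \deg B',\]
so $B' = 0$. The surface is therefore a multiple of a quadric.

\medskip

\noindent
\emph{Step 3: Conclusion.}

Write $g$ for the genus of $X$, and $(L, V)$ for the linear series which embeds it. Suppose $X$ is bad. Choose $j$ so that $k = r - 2j \in \{2, 3\}$, and let $E$ be a general effective divisor of degree $j$. By Step~1, the image of $X$ under $V(-2E)$ is a bad curve in $\pp^k$. Set $\delta = \deg L(-2E)$.

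Suppose first that $L$ is nonspecial. Then $V(-2E)$ is a general linear series of dimension $k$ and degree $\delta \geq g + k$. If $k = 2$, it is birational onto its image, which has degree at least $4$ since $g \geq 3$. If $k = 3$, then $2\delta + 1 - g \geq 10$, so the image lies on no quadric by the maximal rank theorem for nonspecial space curves \cite{be}. Both cases contradict Step~2.

Suppose next that $L$ is special, so that $\delta \leq g + k - 1$. Since $X$ has general moduli, it covers no elliptic curve, every pencil on it has degree at least $g/2 + 1$, and only finitely many pencils have degree $g/2 + 1$.

If $k = 2$, the image is thus a rational curve of degree at least $2$. This forces $\delta \geq g + 2$, a contradiction.

If $k = 3$, the rulings of the quadric give pencils $A_1$ and $A_2$, equal if the quadric is a cone, such that $L(-2E) \otimes A_1^\vee \otimes A_2^\vee$ is effective. Since $\delta \leq g + 2$, both pencils have degree $g/2 + 1$, and
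\[L \simeq A_1 \otimes A_2(2E).\]
For a given abstract curve and divisor $E$, this leaves finitely many possibilities for $L$. But $L$ is general in a family of dimension $\rho \geq 1$.
\end{proof}

\begin{prop} \label{add-rational}
Suppose that $g \geq r + 3$ and $(r - 1)(n + 1) \leq h$. If $Z_{n - 1}$ is trivial, then so is $Z_n$.
\end{prop}
\begin{proof}
We have $\rho(d - r + 1, g - r, r) = \rho(d, g, r) + 1 \geq 1$. Let $X$ be a general BN-curve of degree $d - r + 1$ and genus $g - r \geq 3$. A map $f$ of type (B) is then a BN-curve of degree $d$ and genus $g$, and
\[\chi(N_f|_X) = h - \chi(N_f|_R(-\Gamma)) = h - 2(r - 1) \geq (r - 1)(n - 1).\]

Fix a general divisor $D = p_1 + \cdots + p_{n - 1}$ on $X$. Call a triple $(H, \Gamma, R)$ \emph{good} if $\Gamma$ is disjoint from $D$ and $H^1(N_f|_X(-D)) = 0$. The space of all triples is irreducible by uniform position. By Proposition~\ref{modified}, the good ones form a dense open subset.

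Let $\widehat{U}$ be the irreducible variety of triples $(H, \Gamma, x)$, with $(H, \Gamma)$ as in (B) and $x \in H$. If the $r + 2$ points $\Gamma \cup \{x\}$ are in linear general position in $H$, they lie on a unique rational normal curve $R \subset H$. Let $U \subset \widehat{U}$ be the open subset where this holds and $(H, \Gamma, R)$ is good. Marking $f$ at $p_1, \ldots, p_{n - 1}, x$ maps $U$ to the smooth locus of $\ev_n$, by Lemma~\ref{restrict}. We now check the two conditions of Lemma~\ref{criterion}.

First, projection from a general point $x$ is birational on $X$. Uniform position for the projected curve shows that the pairs $(H, \Gamma)$ with $x \in H$ form an irreducible variety. So $U \to \pp^r$ has irreducible general fiber.

Second, $\widehat{U}$ is \'etale over the variety of pairs $x \in H$, so the image of $U$ in $\pp^r$ is open. Suppose its complement contains a hypersurface $B$, of degree $b$ and of multiplicity $\mu \geq 0$ at a general point of $X$. If $(H, \Gamma, R)$ is good, then every point of $R \smallsetminus \Gamma$ lies in the image of $U$. Hence $R \cap B \subseteq \Gamma$.

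Take the triple general, and let $q \in \Gamma$. Then $q$ is a general point of $X$, and $H$ is a general hyperplane through $q$. The tangent direction of $R$ at $q$ is general in $H$, because the standard Cremona transformation centered at $\Gamma \smallsetminus \{q\}$ turns the curves $R$ into lines through a point. So this direction is general in $\pp^r$, and $R$ meets $B$ at $q$ with multiplicity exactly $\mu$. Therefore
\[(r - 1) b = R \cdot B = (r + 1)\mu,\]
contradicting Lemma~\ref{multiplicity}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Fix $(d, g, r)$, and take a counterexample with $n$ minimal. Then $Z_{n - 1}$ is trivial, and $n \geq r + 3$ by Lemma~\ref{few}. Since $\ev_{n + 1}$ is dominant, it is generically smooth. So $H^1(N_C(-D)) = 0$ for $C$ general and $D$ general of degree $n + 1$, and in particular $(r - 1)(n + 1) \leq h$. We obtain a contradiction in each of three cases.
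\begin{itemize}
\item If $g = 0$, then $d > r$, because $h(r, 0, r) = (r - 1)(r + 3)$. So $\rho \geq r + 1$, and Proposition~\ref{add-line} applies.
\item If $1 \leq g \leq r + 2$, then $n > g$, and Theorem~\ref{main-any} applies.
\item If $g \geq r + 3$, then Proposition~\ref{add-rational} applies. \qedhere
\end{itemize}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main-last}]
The exceptional triples all have $\rho \leq r$, so $\ev_n$ is dominant by Proposition~\ref{inter}. Thus $Z_{n - 1}$ is trivial by Theorem~\ref{main}, and $Z_n$ is trivial by Proposition~\ref{add-line}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{main-3}]
Here $h = 4d$, so Theorem~\ref{main} applies for all $n < 2d$ unless $(d, g)$ is $(5, 2)$ or $(6, 4)$. In these two cases the curves lie on quadrics, and pass through $9$ general points but not $10$. So only $n = 9$ remains. The curves of degree $6$ and genus $4$ through $9$ general points form a single linear system of bidegree $(3, 3)$, on the quadric through these points.
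\end{proof}

\section{Linear Spaces and Monodromy \label{sec:mon}}

In this section, $(d, g, r)$ is not exceptional, and we shrink $M$ so that it consists of smooth embedded curves. For any sequence $\lambda = (\lambda_1, \ldots, \lambda_m)$ with $0 \leq \lambda_i \leq r - 2$, set
\[c_i = r - 1 - \lambda_i \quad \text{and} \quad e(\lambda) = h - \sum c_i.\]
Consider the irreducible variety
\[I_\lambda = \{(C, x_1, \ldots, x_m, \Lambda_1, \ldots, \Lambda_m) : C \in M, \ \dim \Lambda_i = \lambda_i, \ x_i \in C \cap \Lambda_i\},\]
and let $\Phi_\lambda$ be its projection to the product of Grassmannians.

At a general point of $I_\lambda$, let $W_i \subseteq N_C^\vee|_{x_i}$ be the $c_i$-dimensional space of conormal vectors which vanish on $\Lambda_i$. Evaluation gives a map
\begin{equation} \label{relations}
\bigoplus_i W_i \to H^0(N_C)^\vee.
\end{equation}
Its cokernel is dual to the kernel of $d\Phi_\lambda$. Its kernel is the space of covectors which annihilate the image of $d\Phi_\lambda$. Here $\eta_i \in W_i$ is viewed as the covector $x_i \otimes \eta_i$ on the $i$th Grassmannian. This is a tensor of rank one, so it determines $x_i$ whenever $\eta_i \neq 0$.

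\begin{lm} \label{strong}
At a general point of $I_\lambda$, the map \eqref{relations} has maximal rank. In particular, the fiber of $\Phi_\lambda$ through this point has dimension $\max(0, e(\lambda))$.
\end{lm}
\begin{proof}
The $W_i$ are general subspaces of general fibers of $N_C^\vee$. For a bundle satisfying interpolation, such subspaces impose the expected number of conditions on global sections \cite[Theorem~8.1]{nasko}. Now apply Proposition~\ref{inter}.
\end{proof}

\begin{lm} \label{birational}
Suppose that $e(\lambda) = 0$, that $\lambda_m \geq 1$, and that $\sum \lambda_i \geq r - 1$. Let $\lambda' = (\lambda_1, \ldots, \lambda_{m - 1}, 0)$. Then $\Phi_{\lambda'}$ is birational onto its image.
\end{lm}
\begin{proof}
We have $e(\lambda') = -\lambda_m$, so $\Phi_{\lambda'}$ is generically finite onto its image. Let $y$ be a general point of this image. Every preimage of $y$ is a general point of $I_{\lambda'}$. At each of them, the kernel of \eqref{relations} is the conormal space to the image at $y$, which has dimension $\lambda_m$.

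Fix $i < m$, and apply Lemma~\ref{strong} with the $i$th condition omitted. It shows that the conormal vectors with $\eta_i = 0$ form a subspace of dimension $\max(0, \lambda_m - c_i) < \lambda_m$. Thus the conormal space at $y$ determines $x_i$. As $x_m$ is a coordinate of $y$, all preimages of $y$ have the same points $x_1, \ldots, x_m$.

Finally,
\[h = m(r - 1) - \sum \lambda_i \leq (m - 1)(r - 1).\]
By Lemma~\ref{strong}, only finitely many curves of $M$ therefore pass through $x_1, \ldots, x_{m - 1}$. The point $x_m$ is general on one of them, so it lies on no other. Hence $y$ determines $C$ as well.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main-mon}]
Order the linear spaces so that the points are $\Lambda_1, \ldots, \Lambda_n$. For $j \geq n$, let $F_j$ be the family of marked curves meeting $\Lambda_1, \ldots, \Lambda_j$. It has dimension
\[e_j = h - c_1 - \cdots - c_j.\]
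Its general member meets each of these linear spaces only once, so the marking is determined by the curve.

Since at least $r - 1$ of the $\Lambda_i$ are not points, $e_n \geq r - 1$. So $F_n$ is irreducible, by Proposition~\ref{inter} and Theorem~\ref{main}.

Suppose that $F_j$ is irreducible, with $n \leq j < m$. The universal curve $\mathcal{C}_j$ over $F_j$ is then irreducible. By Lemma~\ref{strong}, applied to $(\lambda_1, \ldots, \lambda_j, 0)$, the closure $\Sigma_j$ of its image in $\pp^r$ has dimension $1 + \min(r - 1, e_j)$. Now $F_{j + 1}$ is the preimage in $\mathcal{C}_j$ of $\Lambda_{j + 1}$, which has codimension $c_{j + 1} + 1 \leq r - 1$. By Bertini's theorem, $F_{j + 1}$ is irreducible as long as $e_{j + 1} > 0$. This proves the first statement.

If $e = 0$, the same argument shows that $F_{m - 1}$ is irreducible. So $\Sigma_{m - 1}$ is an irreducible variety, of dimension complementary to $\Lambda_m$. By Lemma~\ref{birational}, the map $\mathcal{C}_{m - 1} \to \Sigma_{m - 1}$ is birational. Our curves are therefore in bijection with the points of $\Sigma_{m - 1} \cap \Lambda_m$. By uniform position, moving $\Lambda_m$ alone already induces every permutation of them.
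\end{proof}

\end{document}
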